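\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fin}{\hfill$\square$\medskip}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Existence of $F$-crystals with additional structure:\\ a proof by geodesics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This note gives a short proof of Wintenberger's theorem on the existence of
$F$-crystals with additional structure (th.~2 of \cite{W}), including its
refinement for the weak Bruhat order.

The question comes from Mazur's inequality: the Hodge polygon of an $F$-crystal
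lies below its Newton polygon and has the same endpoints (\cite{M}). Kottwitz
and Rapoport showed that there is no other constraint on the two polygons, and
asked for the analogue with a reductive group $G$ in place of $\GL_n$
(\cite{KR}, \cite{R}). The Newton polygon is then replaced by a
$\sigma$-conjugacy class $[b]$, the Hodge polygon by a conjugacy class $\{\mu\}$
of cocharacters, and Mazur's inequality by the condition $[b]\in B(G,\{\mu\})$.
Crystals with Iwahori structure are the points of the affine Deligne--Lusztig
varieties $X_w(b)_{\Iw}$, indexed by the elements $w$ of the Iwahori--Weyl group.
The conjecture was that, for $[b]\in B(G,\{\mu\})$, the set $X_w(b)_{\Iw}$ is
non-empty for some $w$ lying, in the Bruhat order, below a translation of
type $\{\mu\}$.

Wintenberger proved this for $G$ quasi-split and $\{\mu\}$ defined over an
unramified extension, and found $w$ below such a translation even for the weak
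order. We prove the same statement (th.~\ref{main}). The group may be ramified,
and the hypothesis on the field of definition of $\{\mu\}$ is not needed. The
converse of Mazur's inequality at special level follows at once, for every
$\{\mu\}$ (cor.~\ref{special}).

Several approaches are known. That of \cite{W} rests on admissible filtrations
(\cite{FR}), strongly divisible lattices and a functorial splitting of the Hodge
filtration; see \cite{C} for a treatment of the first two in the building. At
hyperspecial level, after the cases treated in \cite{KR} and \cite{Lu}, Gashi
gave a proof by the combinatorics of root systems (\cite{G}; see th.~7.1 of
\cite{H14} for quasi-split groups). X.~He proved the conjecture for the Bruhat
order without assuming $G$ quasi-split, using Deligne--Lusztig reduction and the
closure relations of Newton strata, which depend there on a purity theorem
(\cite{H16}). He, Nie and Yu determined when $X_w(b)_{\Iw}$ is non-empty for $w$
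with finite Coxeter part, using the theory of cordial elements (\cite{HNY}). The
elements $w$ found below are of that kind.

The most direct earlier proof, and the closest to ours, is Nie's (th.~0.1 and 0.5
of \cite{N}). For unramified $G$, he determines the whole intersection of $[b]$
with a loop version of Steinberg's cross-section (\cite{S}), and reads off the
converse of Mazur's inequality at hyperspecial level. His proof passes to a
ramified extension over which $b$ becomes a translation. It then uses Lusztig's
results on Coxeter cells and Steinberg's cross-section isomorphism, inverts that
isomorphism by an iteration whose termination is a separate theorem, and follows
valuations through the iteration.

Our representative of $[b]$ is a point of such a cross-section, with the
valuations found by Nie. What is new, as far as we know, is the way its Newton
point is computed, which needs none of the steps just listed. Let $\nu$ be the
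Newton point to be reached and $\phi$ the Frobenius of the representative, acting
on the Bruhat--Tits building. A linear system provides a point $x$ of the
standard apartment with $\phi x=x+\nu$. One relation in rank one shows that
$\phi^2x$ retracts onto $x+2\nu$ (prop.~\ref{construction}). So $x$, $\phi x$,
$\phi^2x$ are aligned, and this forces the Newton point to be $\nu$
(prop.~\ref{criterion}). The description of the Newton point as a translation
vector in the building is due to Cornut and Nicole (\cite{CN}); we prove the part
of it that we use. The weak order is then obtained by listing the simple roots in
a suitable order (prop.~\ref{order} and \ref{length}). There is no case analysis
and no reduction to special classes of groups. We quote only basic facts on
buildings and Kottwitz's description of the $\sigma$-conjugacy classes, stated in
\ref{building} and \ref{kottwitz}.

Throughout, $F$ is a finite extension of $\Qp$ with residue field $k_F$, and $k$
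is an algebraically closed extension of $k_F$. We put
$L=F\otimes_{W(k_F)}W(k)$ and write $\sigma$ for the Frobenius of $L$ over $F$.
The absolute Galois groups of $F$ and $L$ are $\Gamma$ and $I$. The group $G$ is
connected, reductive and quasi-split over $F$.

\section{Newton points and geodesics.}

\subsection{The standard apartment (\cite{T}, \cite{BT84}, \cite{HR}).}
\label{apartment}

Fix a maximal torus and a Borel subgroup $T\subset B$ defined over $F$. Let $U$
be the unipotent radical of $B$, $N$ the normalizer of $T$, and $S$ the maximal
$L$-split subtorus of $T$. Put
$$W_0=N(L)/T(L),\qquad X=X_*(T)_I,\qquad V=X\otimes\R=X_*(S)\otimes\R .$$
An element of $X$ and its image in $V$ are denoted by the same letter. For
$v\in V$, let $\overline v$ be the average of its $\sigma$-orbit. We give $V$ a
scalar product invariant under $W_0$ and $\sigma$.

Let $\cB$ be the extended building of $G$ over $L$, with its distance $d$. The
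group $G(L)\rtimes\langle\sigma\rangle$ acts on it by isometries. As $G$ is
quasi-split, the apartment of $S$ contains a special point fixed by $\sigma$. We
take such a point as origin and identify the apartment with $V$, \emph{with the
sign for which $\lambda(\pi)$ acts as the translation by $+\lambda$}, for
$\lambda\in X_*(S)$ and $\pi$ a uniformizer. Then $\sigma$ acts linearly on the
apartment, and the Iwahori--Weyl group is $\widetilde W=X\rtimes W_0$. We write
$t_\lambda$ for $\lambda\in X$ seen in $\widetilde W$.

The walls are the hyperplanes $\{\alpha=n\}$ with $n\in\Z$ and $\alpha$ in a
reduced root system $R$, whose elements are positive multiples of the roots of
$S$ in $G_L$. Let $U_\alpha$ be the root subgroup of $G_L$ in the direction of
$\alpha$. The group $B$ defines a $\sigma$-stable basis $\Delta$ of $R$. The
coroot lattice $Q^\vee$ of $R$ is naturally a subgroup of $X$, and
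$X/Q^\vee=\pi_1(G)_I$.

Let $\cC$ be the alcove of the dominant chamber whose closure contains $0$. Let
$\Iw\subset K\subset G(L)$ be the parahoric subgroups attached to $\cC$ and to
$0$; both are $\sigma$-stable. For $\alpha\in\Delta$, fix a representative
$\dot s_\alpha\in N(L)\cap K$ of the reflection $s_\alpha$. The length $l(w)$ of
$w\in\widetilde W$ is the number of walls between $\cC$ and $w\cC$.

\subsection{Recollections on the building.}\label{building}

\noindent (B1) The space $\cB$ is CAT(0), so every local geodesic is a geodesic
(II.1.4 of \cite{BH}). Any two points lie in an apartment, which contains the
geodesic joining them. The retraction onto an apartment centred at one of its
alcoves does not increase distances (7.4 of \cite{BT72}).

\medskip
\noindent (B2) Every element of $U_\alpha(L)$ fixes pointwise some half-apartment
$\{\alpha\le n\}$. For each $n\in\Z$ there is an element $u\in U_\alpha(L)$ which
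fixes $\{\alpha\le n\}$ pointwise and can be written
$$u=u'mu'',$$
where $u',u''\in U_{-\alpha}(L)$ fix $\{\alpha\ge n\}$ pointwise and $m\in N(L)$
acts on $V$ as the reflection in $\{\alpha=n\}$ (1.4 and 2.1 of \cite{T}; 6.2 and
7.4 of \cite{BT72}).

\medskip
We need two familiar consequences. First,
\begin{equation}\label{retract}
d(y,uz)\ge |z-y|\qquad\text{for } y,z\in V,\ u\in U(L).
\end{equation}
Indeed $u$ fixes pointwise an alcove far enough in the antidominant chamber, and
the retraction onto $V$ centred at that alcove sends $uz$ to $z$.

Second, let $\delta$ be the vector distance on $\cB$: for $y,z\in V$ and
$g\in G(L)$, the vector $\delta(gy,gz)$ is the dominant $W_0$-conjugate of $z-y$.
Then, for any four points of $\cB$,
\begin{equation}\label{lipschitz}
|\delta(y,z)-\delta(y',z')|\le d(y,y')+d(z,z').
\end{equation}
If $y=y'$, retract onto an apartment containing $y$ and $z$, from an alcove whose
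closure contains $y$. This preserves $\delta(y,\cdot)$, and neither the
retraction nor passage to the dominant conjugate increases distances. The case
$z=z'$ is symmetric, and the general case follows from these two.

\subsection{Recollections on $\sigma$-conjugacy classes.}\label{kottwitz}

The $\sigma$-conjugacy class $[b]$ of $b\in G(L)$ has a Newton point
$\nu_b\in V$, which is dominant and fixed by $\sigma$, and a Kottwitz invariant
$$\kappa_G(b)\in\pi_1(G)_\Gamma=X/(Q^\vee+(1-\sigma)X).$$
The map $\kappa_G$ is a homomorphism on $G(L)$, functorial in $G$ and trivial on
parahoric subgroups. On $T(L)$ it is induced by the projection of $X$. We use the
following results of Kottwitz.

\medskip
\noindent (K1) There are an integer $e\ge1$, a uniformizer $\pi$ of $F$ and
$g\in G(L)$ such that $e\nu_b\in X_*(S)$ and
$(b\sigma)^e=g\,(e\nu_b)(\pi)\,\sigma^e\,g^{-1}$ (4.3 of \cite{K85}).

\medskip
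\noindent (K2) The pair $(\nu_b,\kappa_G(b))$ determines $[b]$ (4.13 of
\cite{K97}).

\medskip
\noindent (K3) Let $M$ be the Levi subgroup centralizing $\nu_b$. Then $[b]$
contains an element $b_M\in M(L)$ whose Newton point in $M$ is $\nu_b$ (6.2 of
\cite{K85}). The images of $\kappa_M(b_M)$ and $\nu_b$ in
$\pi_1(M)_\Gamma\otimes\R$ agree (see th.~1.15 of \cite{RR}).

\subsection{Three aligned points.}

The next proposition is a form of the theorem of Cornut and Nicole (\cite{CN}).

\begin{prop}\label{criterion}
Let $b\in G(L)$ and $\phi=b\sigma$. If a point $x\in\cB$ satisfies
$d(x,\phi^2x)\ge 2\,d(x,\phi x)$, then $\nu_b=\delta(x,\phi x)$.
\end{prop}

\emph{Proof.} Consider the broken line through $x,\phi x,\phi^2x,\ldots$ Since
$\phi$ is an isometry, the hypothesis says that any two consecutive segments form
a geodesic. By (B1), the part from $x$ to $\phi^jx$ is a segment in an apartment
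(a point if $\phi x=x$). Hence $\delta(x,\phi^jx)=j\,\delta(x,\phi x)$ for all
$j\ge1$.

Take $e$ and $g$ as in (K1), and put $y=g\cdot0$. If $e$ divides $j$, then
$\phi^jy=g\cdot(j\nu_b)$, so that $\delta(y,\phi^jy)=j\nu_b$. Now
(\ref{lipschitz}) gives
$$j\,|\delta(x,\phi x)-\nu_b|\le 2\,d(x,y),$$
and we let $j$ tend to infinity. \fin

\section{Construction of a representative of $[b]$.}

\subsection{The coefficients of $\overline\mu-\nu$.}\label{coefficients}

Let $\{\mu\}$ be a conjugacy class of cocharacters of $G_{\overline L}$. We write
$\mu$ for the image in $X$ of its $B$-dominant member; it is dominant in $V$.
Recall (\cite{K97}) that $[b]\in B(G,\{\mu\})$ means:

\smallskip
- $\kappa_G(b)$ is the image of $\mu$ in $\pi_1(G)_\Gamma$;

- $\overline\mu-\nu_b$ is a non-negative combination of the $\alpha^\vee$,
$\alpha\in\Delta$.

\smallskip
\noindent (The second condition is often stated with the absolute simple coroots.
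This is equivalent, since their averages under $I$ are positive multiples of the
$\alpha^\vee$.)

Fix such a class $[b]$ until the end of section \ref{goodorder}, and put
$\nu=\nu_b$. The vectors $\overline{\alpha^\vee}$, one for each $\sigma$-orbit in
$\Delta$, are linearly independent. As $\overline\mu-\nu$ is fixed by $\sigma$,
there is a unique expression
\begin{equation}\label{defn}
\overline\mu-\nu=\sum_{\alpha\in\Delta/\sigma}n_\alpha\,\overline{\alpha^\vee},
\qquad n_\alpha\ge0 .
\end{equation}
The following integrality property is well known (\cite{Ch}, \cite{HN}).

\begin{lemma}\label{integral}
If $\alpha(\nu)>0$, then $n_\alpha$ is an integer.
\end{lemma}

\emph{Proof.} With the notation of (K3), lift $\kappa_M(b_M)$ to $\lambda\in X$.
Then $\overline\lambda-\nu$ is a real combination of the $\overline{\beta^\vee}$
with $\beta\in\Delta$ and $\beta(\nu)=0$. Moreover $\lambda$ and $\mu$ both lift
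$\kappa_G(b)$, so $\mu-\lambda\in Q^\vee+(1-\sigma)X$, and
$\overline\mu-\overline\lambda$ is an integral combination of the
$\overline{\beta^\vee}$, $\beta\in\Delta$. Add the two expressions and compare
with (\ref{defn}). \fin

\subsection{}\label{statement}

Let $\Delta'$ be the $\sigma$-stable set of the $\alpha\in\Delta$ with
$n_\alpha>0$. Let $\alpha_1,\ldots,\alpha_r$ be representatives of its
$\sigma$-orbits, chosen and ordered arbitrarily ($r=0$ is allowed). We write
$n_i$, $s_i$, $\dot s_i$ for $n_{\alpha_i}$, $s_{\alpha_i}$, $\dot s_{\alpha_i}$.
Let $t\in T(L)$ represent $t_\mu$.

\begin{prop}\label{construction}
The class $[b]$ meets $t\,\dot s_1\cdots\dot s_r\,\Iw$.
\end{prop}

\subsection{Proof of the proposition.}

If $\alpha_i(\nu)=0$, put $u_i=1$. Otherwise $n_i$ is an integer by
lemma~\ref{integral}, and we let $u_i\in U_{\alpha_i}(L)$ be an element given by
(B2) for the wall $\{\alpha_i=n_i\}$. Set
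$$g_i=\dot s_iu_i,\qquad b'=t\,g_1\cdots g_r,\qquad \phi=b'\sigma .$$
Since $n_i>0$, the element $u_i$ fixes a neighbourhood of $0$ in $V$. Its
conjugates under $N(L)\cap K$ are root elements with the same property, so they
lie in $\Iw$. Moving the $u_i$ to the right, we get
$b'\in t\,\dot s_1\cdots\dot s_r\,\Iw$. In particular
$\kappa_G(b')=\kappa_G(t)=\kappa_G(b)$. By (K2), it remains to show that
$\nu_{b'}=\nu$.

\begin{lemma}\label{point}
There are points $x,x_0,\ldots,x_r$ of $V$ such that
$$x_r=\sigma x,\qquad x_0+\mu=x+\nu,$$
$$x_{i-1}=x_i-n_i\alpha_i^\vee\quad\text{and}\quad\alpha_i(x_i)=n_i
\qquad(1\le i\le r).$$
\end{lemma}

\emph{Proof.} For $x\in V$, put $x_i=\sigma x-\sum_{j>i}n_j\alpha_j^\vee$. The
condition $x_0+\mu=x+\nu$ reads
$$(1-\sigma)x=\mu-\nu-\sum_i n_i\alpha_i^\vee .$$
By (\ref{defn}) the right side has average zero, so there is a solution. We may
add to it any $z\in V^\sigma$, which adds $\alpha_i(z)$ to $\alpha_i(x_i)$. The
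$\alpha_i$ lie in distinct $\sigma$-orbits of $\Delta$, so their restrictions to
$V^\sigma$ are linearly independent. We can therefore arrange that
$\alpha_i(x_i)=n_i$ for all $i$. \fin

\begin{lemma}\label{rankone}
For each $i$ we have $g_ix_i=x_{i-1}$, and there is $v_i\in U_{\alpha_i}(L)$ such
that $g_i(x_i+\nu)=v_i(x_{i-1}+\nu)$.
\end{lemma}

\emph{Proof.} As $\alpha_i(x_i)=n_i$, the element $u_i$ fixes $x_i$, and
$s_ix_i=x_{i-1}$. This is the first equality. If $\alpha_i(\nu)=0$, then
$g_i=\dot s_i$ and $s_i\nu=\nu$, so the second holds with $v_i=1$.

If $\alpha_i(\nu)>0$, write $u_i=u'mu''$ as in (B2). Then
$$g_i=v_i\,(\dot s_im)\,u'',\qquad
v_i=\dot s_iu'\dot s_i^{-1}\in U_{\alpha_i}(L).$$
The point $x_i+\nu$ lies in $\{\alpha_i\ge n_i\}$, so $u''$ fixes it. The element
$\dot s_im$ acts on $V$ as the reflection in $\{\alpha_i=n_i\}$ followed by the
reflection in $\{\alpha_i=0\}$, that is, as the translation by
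$-n_i\alpha_i^\vee$. It sends $x_i+\nu$ to $x_{i-1}+\nu$. \fin

We apply $g_r,\ldots,g_1$ in turn. The first equality of lemma~\ref{rankone}
gives
$$\phi x=t\,g_1\cdots g_r\,x_r=x_0+\mu=x+\nu .$$
Put $v_i'=(tg_1\cdots g_{i-1})\,v_i\,(tg_1\cdots g_{i-1})^{-1}$. Since
$\sigma\nu=\nu$, the second equality gives
$$\phi^2x=t\,g_1\cdots g_r\,(x_r+\nu)=v_r'\cdots v_1'\,t\,(x_0+\nu)
=v_r'\cdots v_1'\,(x+2\nu).$$
Let $P_i\supset B_L$ be the parabolic subgroup of $G_L$ whose Levi factor has
simple roots $\Delta\setminus\{\alpha_i\}$. It contains $t,g_1,\ldots,g_{i-1}$,
and its unipotent radical contains $v_i$. So $v_i'$ lies in this radical, hence
in $U(L)$. By (\ref{retract}),
$$d(x,\phi^2x)\ge 2|\nu|=2\,d(x,\phi x).$$
Proposition~\ref{criterion} now gives $\nu_{b'}=\delta(x,x+\nu)=\nu$. \fin

\subsection{Remark.}

For $G$ unramified and $\Delta'=\Delta$, the element $b'$ belongs to the set
described in th.~0.1 of \cite{N}. The point $x$ is then the vector of lemma 1.3
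of that paper, where it serves to keep track of valuations.

\section{Simple roots in good order.}\label{goodorder}

\subsection{Definition.}

We say that the representatives $\alpha_1,\ldots,\alpha_r$ of \ref{statement} are
\emph{in good order} if
$$\alpha_i(s_{i-1}\cdots s_1\mu)>0\qquad\text{for } 1\le i\le r .$$

\subsection{Existence of a good order.}

\begin{prop}\label{order}
The $\sigma$-orbits of $\Delta'$ have a system of representatives in good order.
\end{prop}

\emph{Proof.} Suppose that $\alpha_1,\ldots,\alpha_{i-1}$ have been chosen and
satisfy the required inequalities. Then
$$\mu':=s_{i-1}\cdots s_1\mu=\mu-\sum_{j<i}m_j\alpha_j^\vee
\qquad\text{with all } m_j>0 .$$
Let $D\neq\emptyset$ be the union of the orbits of $\Delta'$ not yet used. We
must find $\alpha\in D$ with $\alpha(\mu')>0$. Assume that there is none.

Each $\alpha\in D$ satisfies $\alpha(\mu)\ge0$ and $\alpha(\alpha_j^\vee)\le0$
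for $j<i$, so all these numbers vanish. As $D$ is $\sigma$-stable, its elements
also vanish on $\overline\mu$ and on the $\overline{\alpha_j^\vee}$, $j<i$. Thus
the vector
$$\eta=\overline\mu-\nu-\sum_{j<i}n_j\overline{\alpha_j^\vee}$$
satisfies $\alpha(\eta)=-\alpha(\nu)\le0$, that is $(\alpha^\vee,\eta)\le0$, for
all $\alpha\in D$. But by (\ref{defn}), $\eta$ is a combination of these
$\alpha^\vee$ with positive coefficients. Hence $\eta\ne0$ and
$(\eta,\eta)\le0$, a contradiction. \fin

\subsection{Good order and lengths.}

\begin{prop}\label{length}
If $\alpha_1,\ldots,\alpha_r$ are in good order, then
$l(t_\mu s_1\cdots s_i)=l(t_\mu)-i$ for $0\le i\le r$.
\end{prop}

\emph{Proof.} Let $i\ge1$ and $w=t_\mu s_1\cdots s_{i-1}$. The closure of
$w^{-1}\cC$ contains the point $w^{-1}(0)=-s_{i-1}\cdots s_1\mu$, at which
$\alpha_i$ is negative. So the wall $\{\alpha_i=0\}$ of $\cC$ separates $\cC$
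from $w^{-1}\cC$, which means that $l(ws_i)=l(w)-1$. \fin

\section{Conclusions.}

For $w\in\widetilde W$ and $b\in G(L)$, put
$$X_w(b)_{\Iw}=\{g\in G(L)/\Iw\ ;\ g^{-1}b\sigma(g)\in\Iw\,w\,\Iw\}.$$
As in \cite{R}, let $\Lambda(\{\mu\})$ be the set of the $t_{\mu'}$ with
$\mu'\in W_0\mu$. Let $\Adm(\{\mu\})$ be the set of elements of $\widetilde W$
lying below an element of $\Lambda(\{\mu\})$ in the Bruhat order, and
$X(b,\{\mu\})_{\Iw}$ the union of the $X_w(b)_{\Iw}$ for $w\in\Adm(\{\mu\})$.

Our choice of $\Iw$ is no restriction. Any other $\sigma$-stable Iwahori subgroup
is $h\,\Iw\,h^{-1}$, with $h$ in the subgroup of $G(F)$ generated by its
parahoric subgroups. Conjugation by $h$ identifies the Iwahori--Weyl groups, and
$g\mapsto gh^{-1}$ identifies the sets $X_w(b)$.

\begin{theo}\label{main}
Let $G$ be quasi-split over $F$, let $\{\mu\}$ be a conjugacy class of
cocharacters of $G_{\overline L}$, and let $[b]\in B(G,\{\mu\})$. Then
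$X(b,\{\mu\})_{\Iw}$ is non-empty. In fact there are
$\lambda\in\Lambda(\{\mu\})$ and $w\le\lambda$ in $\widetilde W$ with
$$X_w(b)_{\Iw}\ne\emptyset\qquad\text{and}\qquad
l(\lambda)=l(w)+l(w^{-1}\lambda).$$
\end{theo}

\subsection{Remarks.}

1) When $\{\mu\}$ is defined over $L$, its dominant member is fixed by $I$, and
$\Lambda(\{\mu\})$ is the set used in \cite{W}. The statement is then th.~2 of
that paper.

2) The necessity of the condition $[b]\in B(G,\{\mu\})$ is Mazur's inequality
itself, which is not part of the theorem; see \cite{RR}, \cite{R} and \cite{H16}.

\subsection{Proof of the theorem.}

Choose $\alpha_1,\ldots,\alpha_r$ in good order (prop.~\ref{order}), and put
$$\lambda=t_\mu,\qquad w=t_\mu s_1\cdots s_r .$$
By proposition~\ref{construction}, there is $g\in G(L)$ with
$g^{-1}b\sigma(g)\in t\,\dot s_1\cdots\dot s_r\,\Iw$, so $X_w(b)_{\Iw}$ is
non-empty. By proposition~\ref{length}, we have
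$t_\mu>t_\mu s_1>\cdots>w$ and $l(\lambda)=l(w)+r$. Finally
$w^{-1}\lambda=s_r\cdots s_1$ is a product of $r$ distinct simple reflections,
so its length is $r$. \fin

\subsection{}

The same element gives the converse of Mazur's inequality at special level
(\cite{G}, \cite{H14}). This contains th.~1 of \cite{W}, which gives the
conclusion for some parahoric subgroup, and the last corollary of \cite{W}, which
gives it for $K$ hyperspecial and $\{\mu\}$ minuscule.

\begin{cor}\label{special}
Under the hypotheses of the theorem, let $K\subset G(L)$ be the parahoric
subgroup of a special point of $\cB$ fixed by $\sigma$. Then $[b]$ meets
$Kt_\mu K$.
\end{cor}

\emph{Proof.} The point belongs to the building of $G$ over $F$, hence to the
apartment of a maximal $F$-split torus. In \ref{apartment}, take for $T$ the
centralizer of this torus and take the point as origin. Since
$\dot s_1\cdots\dot s_r\,\Iw\subset K$, proposition~\ref{construction} gives the
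result. \fin

\subsection{Remark.}

Take $G=\GL_2$ over $\Qp$, $\mu=(3,0)$ and $\nu=(2,1)$. A monomial matrix of
Hodge type $\mu$ has slopes $(3,0)$ or $(\frac32,\frac32)$, so the factors $u_i$
cannot be omitted. Here $r=1$, $n_1=1$, and the construction gives
$$b'=\begin{pmatrix}p^3&0\\0&1\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix}
\begin{pmatrix}1&p\\0&1\end{pmatrix}
=\begin{pmatrix}0&p^3\\1&p\end{pmatrix},$$
the companion matrix of $Z^2-pZ-p^3$. In the tree, with the simple root as
coordinate on the apartment, $x=1$ and $\phi x=2$. Without $u_1$, Frobenius would
be the reflection in $\frac32$ and would send $\phi x$ back to $x$. With $u_1$,
it sends $\phi x$ to a neighbouring vertex outside the apartment, and the path
continues without turning back.

\begin{thebibliography}{99}

\bibitem{BH} M.~Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
Grundlehren Math. Wiss. 319, Springer, 1999.

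\bibitem{BT72} F.~Bruhat and J.~Tits.
Groupes r\'eductifs sur un corps local. I.
\emph{Publ. Math. IH\'ES}, 41:5--251, 1972.

\bibitem{BT84} F.~Bruhat and J.~Tits.
Groupes r\'eductifs sur un corps local. II.
\emph{Publ. Math. IH\'ES}, 60:5--184, 1984.

\bibitem{Ch} C.-L.~Chai.
Newton polygons as lattice points.
\emph{Amer. J. Math.}, 122:967--990, 2000.

\bibitem{C} C.~Cornut.
Mazur's inequality and Laffaille's theorem.
arXiv:1509.00574.

\bibitem{CN} C.~Cornut and M.-H.~Nicole.
Cristaux et immeubles.
\emph{Bull. Soc. Math. France}, 144, 2016. arXiv:1206.2963.

\bibitem{FR} J.-M.~Fontaine and M.~Rapoport.
Existence de filtrations admissibles sur des isocristaux.
\emph{Bull. Soc. Math. France}, 133:73--86, 2005.

\bibitem{G} Q.~R.~Gashi.
On a conjecture of Kottwitz and Rapoport.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 43, 2010. arXiv:0805.4575.

\bibitem{HR} T.~Haines and M.~Rapoport.
On parahoric subgroups. Appendix to G.~Pappas and M.~Rapoport, Twisted loop groups
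and their affine flag varieties.
\emph{Adv. Math.}, 219:118--198, 2008.

\bibitem{H14} X.~He.
Geometric and homological properties of affine Deligne--Lusztig varieties.
\emph{Ann. of Math.}, 179:367--404, 2014.

\bibitem{H16} X.~He.
Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49, 2016. arXiv:1408.5838.

\bibitem{HN} X.~He and S.~Nie.
On the acceptable elements.
\emph{Int. Math. Res. Not.}, 2018.

\bibitem{HNY} X.~He, S.~Nie and Q.~Yu.
Affine Deligne--Lusztig varieties with finite Coxeter parts.
\emph{Algebra Number Theory}, 18, 2024. arXiv:2208.14058.

\bibitem{K85} R.~Kottwitz.
Isocrystals with additional structure.
\emph{Compositio Math.}, 56:201--220, 1985.

\bibitem{K97} R.~Kottwitz.
Isocrystals with additional structure. II.
\emph{Compositio Math.}, 109:255--339, 1997.

\bibitem{KR} R.~Kottwitz and M.~Rapoport.
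On the existence of $F$-crystals.
\emph{Comment. Math. Helv.}, 78:153--184, 2003.

\bibitem{Lu} C.~Lucarelli (Leigh).
A converse to Mazur's inequality for split classical groups.
arXiv:math/0211327.

\bibitem{M} B.~Mazur.
Frobenius and the Hodge filtration.
\emph{Bull. Amer. Math. Soc.}, 78:653--667, 1972.

\bibitem{N} S.~Nie.
Steinberg's cross-section of Newton strata.
arXiv:2307.12521.

\bibitem{R} M.~Rapoport.
A guide to the reduction modulo $p$ of Shimura varieties.
\emph{Ast\'erisque}, 298:271--318, 2005.

\bibitem{RR} M.~Rapoport and M.~Richartz.
On the classification and specialization of $F$-isocrystals with additional
structure.
\emph{Compositio Math.}, 103:153--181, 1996.

\bibitem{S} R.~Steinberg.
Regular elements of semisimple algebraic groups.
\emph{Publ. Math. IH\'ES}, 25:49--80, 1965.

\bibitem{T} J.~Tits.
Reductive groups over local fields.
\emph{Proc. Sympos. Pure Math.}, 33, part 1, 29--69. Amer. Math. Soc., 1979.

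\bibitem{W} J.-P.~Wintenberger.
Existence de $F$-cristaux avec structures suppl\'ementaires.
\emph{Adv. Math.}, 190, 2005. Statements are numbered as in the arXiv version of
March 2003.

\end{thebibliography}

\end{document}
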